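\documentclass[a4paper]{amsart}
\usepackage{amsfonts,amsmath,amsthm,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fl}{\mathit{fl}}
\newcommand{\tX}{\tilde{X}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\sys}{sys}
\newtheorem{Lem}{Lemma}[section]
\newtheorem{Rmk}{Remark}[section]
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Thm}{Theorem}[section]
\newtheorem*{Thm*}{Theorem}
\numberwithin{equation}{section}

\begin{document}
\title{Sharp estimates for typical geodesics on flat surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Let $S$ be a closed flat surface of genus $g\geq2$ and let $F$ be the asymptotic quotient of flat and hyperbolic length along a typical hyperbolic geodesic. Dankwart bounded $F$ from below by the inverse of the volume entropy $e(S)$ and by the size of a thick component. We determine $F$ up to a factor $18$ in every genus, and deduce a two-sided formula in terms of the thick-thin decomposition. We show that $e(S)F-1$ is at least an absolute multiple of the mean logarithm of the cone angles. We also show that a typical flat geodesic passes through an arc $c$ with frequency at most $C\exp(-e(S)l(c))/\sys(S)$, where $C$ is absolute, and we give an explicit lower bound. Examples show that the orders of these estimates cannot be improved.
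\end{abstract}
\maketitle

\section{Introduction}
A nonzero holomorphic quadratic differential $q$ on a closed Riemann surface $X$ of genus $g\geq2$ defines a flat surface $S=(X,d_\fl)$. Each singularity $p$ has a cone angle $k_p\pi$ with $k_p\geq3$. Let $\sigma$ be the hyperbolic metric of $X$. Dankwart \cite{D1} proved two theorems about typical geodesics for these metrics.

The first concerns a Liouville-typical hyperbolic geodesic. Its initial arc of length $T$ is homotopic to a flat geodesic of length $(F+o(1))T$, where $F$ is a constant. Dankwart showed that
\begin{equation}\label{old}
F\geq e(S)^{-1}\qquad\text{and}\qquad F\geq A\cdot\lambda .
\end{equation}
Here $e(S)$ is the volume entropy, $\lambda$ is the largest of Rafi's sizes $\lambda(Y)$ of the thick components $Y$ of $\sigma$, and $A>0$ depends on the genus.

We begin by determining the order of $F$. Let $u=|q|^{1/2}/\sigma$ be the conformal factor and let $\bar u$ be its mean with respect to hyperbolic area. Let $\mathcal A$ be the set of short hyperbolic geodesics, see Section \ref{secthick}, and put
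$$\Xi(S):=\sum_Y\lambda(Y)+\sum_{\alpha\in\mathcal A}l_\fl([\alpha])\log\frac1{l_\sigma([\alpha])}.$$

\begin{Thm*}[Theorem \ref{Thmfactor}, Theorem \ref{Thmthick}]
Every flat surface satisfies
$$\frac{\bar u}{18}\leq F\leq\bar u\qquad\text{and}\qquad\frac{\Xi(S)}{Cg}\leq F\leq C_g\,\Xi(S),$$
where $C$ is absolute and $C_g$ depends only on $g$.
\end{Thm*}

With the examples of Section \ref{secex} it follows that the best constant $A$ in \eqref{old} has order $1/g$. The quotient $F/\lambda$ is unbounded in each genus, and the second sum in $\Xi(S)$ is exactly what is missing.

Next we improve the first inequality in \eqref{old}. Let $\sys_\sigma$ be the hyperbolic systole, and let
$$K(S):=\frac1{4g-4}\sum_p(k_p-2)\log k_p\ \geq\ \log3$$
be the mean of $\log k_p$ with respect to curvature.

\begin{Thm*}[Theorem \ref{Thmgap}, Theorem \ref{Thmproper}]
There is an absolute constant $\delta>0$ such that every flat surface of every genus satisfies
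$$e(S)F\geq1+\delta K(S).$$
Moreover, if $\mathcal A\neq\emptyset$, then $e(S)F\geq C_g^{-1}\log\log(1/\sys_\sigma)$.
\end{Thm*}

Both growth rates are attained. In particular, on surfaces of a given genus, $F$ is comparable to $e(S)^{-1}$ only over compact parts of the moduli space.

The second theorem of \cite{D1} concerns a flat geodesic which is typical for the measure built from the Patterson-Sullivan measures. It passes through a geodesic arc $c$ with a frequency $\varLambda(c)$ that agrees with $\exp(-e(S)l(c_{ext}))$ up to an unspecified factor $C(S)$. Here $c_{ext}$ is the maximal unique extension of $c$. We determine how this factor can depend on $S$. Let $\sys(S)$ and $\diam(S)$ be the flat systole and diameter.

\begin{Thm*}[Theorem \ref{Thmfreq}]
There is an absolute constant $C$ such that for every flat surface and every geodesic arc $c$
$$\frac{\exp(-6e(S)\diam(S))}{C\diam(S)}\,e^{-e(S)l(c_{ext})}\leq\varLambda(c)\leq\frac{C}{\sys(S)}\,e^{-e(S)l(c_{ext})}.$$
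\end{Thm*}

In each genus there is a degenerating family on which the upper bound is attained up to a constant, and on which an exponential loss in $e(S)\diam(S)$ does occur. We do not claim that the numerical constants in the three theorems are optimal.

The quantity $F$ is a geodesic stretch in the sense of Knieper \cite{Kn}. The easy inequality $F\leq\bar u$ is Katok's conformal comparison \cite{Kat}, and the new point is its converse. For a fixed surface, $e(S)F>1$ also follows from the rigidity theorem for mean distortion in \cite{CT}, which gives no uniform gap. Rafi's comparison of lengths \cite{Ra} was extended in \cite{BE,Sap}. These results concern curves in one thick component, with constants depending on the topology. The measure on flat geodesics and related counting problems were studied further, on a fixed surface, in \cite{Ri,CCESW,CoP,CaP}. Quantitative shadow estimates in terms of diameter, entropy and hyperbolicity constant can be found in \cite{Co,Cav}. Our upper bound for $\varLambda(c)$ involves neither the diameter nor the hyperbolicity constant.

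Section \ref{secprel} fixes the notation. Section \ref{secF} contains the estimates for $F$, and Section \ref{secfreq} those for the frequencies. The examples are collected in Section \ref{secex}.

\section{Preliminaries about flat and hyperbolic geodesics}\label{secprel}
\textbf{Convention:} The letter $C$ denotes absolute positive constants. Constants $C_g$ may depend on the genus and constants $C_S$ on the surface. All of them may change from line to line. The flat area is not normalized, and we write $h:=e(S)$.

\subsection{The two metrics}
Let $\tX$ be the universal cover and $\Gamma$ the deck group. The flat distance $d$ on $\tX$ is CAT(0), and all its geodesics can be extended. We write $[x,y]$ for flat geodesics. The metrics $d$ and $d_\sigma$ are quasi-isometric. So they have the same boundary circle $\partial\tX$, and flat and hyperbolic geodesics with the same endpoints are at Hausdorff distance at most $C_S$. We refer to \cite{BH} and \cite[Section 2]{D1}.

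The directions at a singularity $p\in\tX$ form a circle of length $k_p\pi$. Let $\theta_p(x)$ be the initial direction of $[p,x]$. On $\partial\tX$ the map $\theta_p$ is continuous and monotone of degree one. The path $[x,p]\cup[p,y]$ is a geodesic if and only if $\theta_p(x)$ and $\theta_p(y)$ are at distance at least $\pi$. By the Gauss-Bonnet formula, $\sum_{p\in X}(k_p-2)=4g-4$.

Let $dA$ be the hyperbolic area, with total mass $|X|=4\pi(g-1)$. The Liouville measure $\mathfrak m$ on $T^1X$ has mass $|\mathfrak m|=2\pi|X|$. It lifts to $L\times dt$, where $L$ is the measure on pairs of boundary points given by $2\,dx\,dy/(x-y)^2$ in the half-plane model. For $v\in T^1X$, let $F_{0,T}(v)$ be the flat distance between the endpoints of a lift of the hyperbolic arc of length $T$ tangent to $v$. By the subadditive ergodic theorem, $F_{0,T}/T\to F$ almost everywhere and in $L^1$.

Fix a direction which contains no saddle connection. From each singularity $p\in\tX$ there issue $k_p$ rays in this direction, at consecutive angles $\pi$. Their endpoints span an ideal hyperbolic polygon $P_p$. The rays from different singularities are disjoint. Hence the polygons have disjoint interiors, and these interiors descend to disjoint embedded polygons in $X$.

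\subsection{Patterson-Sullivan measures}
For $\xi\in\partial\tX$ put $b_\xi(y,x):=\lim_{z\to\xi}(d(y,z)-d(x,z))$. The Patterson-Sullivan measures $\nu_x$, $x\in\tX$, are a $\Gamma$-equivariant family of finite measures of full support on $\partial\tX$ with
\begin{equation}\label{conf}
\frac{d\nu_y}{d\nu_x}(\xi)=e^{-h\,b_\xi(y,x)},
\end{equation}
see \cite{Co,Ri}. For a singularity $p\neq x$, the shadow $\partial sh_x(p)$ is the set of all $\xi$ with $p\in[x,\xi]$. For the arc $c=[x,p]$ put $W(c):=\nu_p(\partial sh_x(p))$. By \eqref{conf} and \cite[Lemma 5.1]{D1},
\begin{equation}\label{shadow}
\nu_x(\partial sh_x(p))=e^{-h\,l(c)}W(c),\qquad C_S^{-1}\leq W(c)\leq C_S.
\end{equation}

\subsection{The thick-thin decomposition}\label{secthick}
Fix $\epsilon_0\leq1/10$ once and for all. Absolute constants may depend on it. Let $\mathcal A$ be the set of simple closed hyperbolic geodesics of length less than $\epsilon_0$. For $\alpha\in\mathcal A$ of length $\ell$, the annular cover has a coordinate $z=x+iy$, $x\in\R/\Z$, in which
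$$\sigma=\rho(y)|dz|,\qquad\rho(y)=\ell/\cos(\ell y).$$
By the collar lemma \cite{Bu}, the annuli $\{\rho<2\}$ embed disjointly in $X$. Define $m$ by $\rho(m)=1/2$, and put $N_\alpha:=\{|y|<m\}$. Then
\begin{equation}\label{width}
m\geq1/\ell,\qquad\log(1/\ell)\leq\int_{-m}^m\rho\,dy\leq2\log(1/\ell).
\end{equation}
The components $Y$ of $X_>:=X-\bigcup N_\alpha$ are the thick components. They have hyperbolic diameter at most $C_g$, and the injectivity radius on them is at least $1/C$.

If $Y$ is a pair of pants, $\lambda(Y)$ is the largest flat length $l_\fl([\alpha])$ of the class of a boundary curve. Otherwise it is the least flat length of the class of an essential non-peripheral simple closed curve in $Y$. Rafi \cite[Theorem 1]{Ra} proved that every such curve $\beta$ satisfies
\begin{equation}\label{rafi}
l_\fl([\beta])\leq C_g\,\lambda(Y)\,l_\sigma([\beta]).
\end{equation}
We also use measured foliations, see \cite{FLP,DLR}. A closed curve transverse to a measured foliation minimizes the transverse measure in its free homotopy class. A closed flat geodesic does so for the foliation of $S$ in every direction.

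\section{The asymptotic length quotient}\label{secF}
\subsection{Comparison with the conformal factor}
\begin{Thm}\label{Thmfactor}
Every flat surface satisfies $\bar u/18\leq F\leq\bar u$.
\end{Thm}
For the lower bound we have to exclude that a flat geodesic saves much length by running where $u$ is small. We do this with a classical form of Cauchy's inequality.

\begin{Lem}\label{Lemcauchy}
Let $\Omega\subset\mathbb C$ be a Jordan domain with rectifiable boundary and let $z_0\in\Omega$. Near $\overline\Omega$, let $f\geq0$ be continuous with $\log f$ subharmonic, and let $G$ be holomorphic except for a simple pole of residue $1$ at $z_0$. Then
$$f(z_0)\leq\frac1{2\pi}\int_{\partial\Omega}f\,|G|\,|dz|.$$
\end{Lem}
\begin{proof}
Let $\psi$ be a Riemann map onto $\Omega$ with $\psi(0)=z_0$. It is continuous on the closed disc, and $\psi'$ lies in the Hardy space $H^1$ \cite[Chapter 6]{Po}. The function $f(\psi(\zeta))\,|\zeta\psi'(\zeta)G(\psi(\zeta))|$ is subharmonic and equals $f(z_0)$ at $0$. Apply the mean value inequality on circles whose radii tend to $1$.
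\end{proof}

For $v\in T^1X$, identify $\tX$ with the strip $\{|\operatorname{Im}z|<\pi/2\}$ with metric $|dz|/\cos y$, in such a way that $v$ lifts to the positive unit vector at $0$. In this coordinate the flat metric is $f_v|dz|$, where $f_v=u/\cos y$, and $\log f_v$ is subharmonic. Put
$$M_T(y):=\int_0^Tf_v(x+iy)\,dx,$$
and let $\langle\cdot\rangle$ denote the mean over $|y|\leq1/10$. For $a>0$ put
$$w_a(t):=\frac{e^{a|t|}}{2\sqrt{|\sin t|}}.$$
Let $B_a<\infty$ be the largest mean of $w_a$ over an interval of length $1/5$ contained in $\{|t|\leq\pi/2+1/10\}$.

\begin{Prop}\label{Propstrip}
For all $v$ and all $a,T>0$,
$$\langle M_T(y)\rangle\leq\frac{e^{-a}}{2\sqrt{\sin1}}\,\langle M_T(y+1)+M_T(y-1)\rangle+B_a\bigl(F_{0,T}(v)+C_S\bigr).$$
\end{Prop}
\begin{proof}
The flat geodesic $[0,T]$ lies in $\{|y|\leq y_1\}$, where $y_1\in(11/10,\pi/2)$ depends only on $S$. It contains a cross-cut $c$ of the rectangle $(0,T)\times(-\pi/2,\pi/2)$ which joins the two vertical sides. Let $c^*$ be the union of $c$ and the parts of these sides with $|y|\leq y_1$. The flat length of $c^*$ is at most $F_{0,T}(v)+C_S$.

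Let $z_0=x_0+iy_0\notin c$, with $0<x_0<T$ and $|y_0|\leq1/10$. Suppose that $z_0$ lies above $c$. Intersect the part of the rectangle above $c$ with $\{y<y_0+1\}$, and let $\Omega$ be the component containing $z_0$. As a component of the intersection of two Jordan domains, $\Omega$ is a Jordan domain. Its boundary lies in the union of $c^*$ and a horizontal segment, so it is rectifiable. Apply Lemma \ref{Lemcauchy} with
$$G(z)=\frac{e^{ia(z-z_0)}}{\sinh(z-z_0)}.$$
If $z_0$ lies below $c$, use the line $y=y_0-1$ and replace $a$ by $-a$. In both cases
$$2\pi f_v(z_0)\leq e^{-a}\sum_\pm\int_0^T\frac{f_v(x+i(y_0\pm1))}{|\sinh(x-x_0\pm i)|}\,dx+\int_{c^*}\frac{e^{a|y-y_0|}f_v(z)}{|\sinh(z-z_0)|}\,|dz|.$$
Since $|\sinh(x+it)|^2=\sinh^2x+\sin^2t$, the Cauchy-Schwarz inequality gives
$$\int_\R\frac{dx}{|\sinh(x+it)|}\leq\Bigl(\int_\R\frac{\cosh x\,dx}{\sinh^2x+\sin^2t}\Bigr)^{1/2}\Bigl(\int_\R\frac{dx}{\cosh x}\Bigr)^{1/2}=\frac\pi{\sqrt{|\sin t|}}.$$
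Now integrate over $x_0$ and take the mean over $y_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thmfactor}]
The measure $\mathfrak m$ is invariant under the right action of $PSL_2(\R)$. So for each fixed $z$ the mean of $f_v(z)$ over $v$ is $\bar u/\cos y$, and the mean of $M_T(y)$ is $T\bar u/\cos y$. As $F_{0,T}\leq M_T(0)$, we obtain $F\leq\bar u$.

Average Proposition \ref{Propstrip} over $v$, divide by $T$ and let $T\to\infty$. This gives
$$\bar u\leq\frac{e^{-a}}{\sqrt{\sin1}\,\cos(11/10)}\,\bar u+B_aF.$$
Take $a=4/3$. The first coefficient is then less than $2/3$. The function $\log w_a$ is convex on $[1/5,\pi/2+1/10]$, and the values at the endpoints show that $w_a<5$ there. For $|t|\leq2/5$ we have $w_a(t)\leq0.9\,|t|^{-1/2}$, and the mean of $|t|^{-1/2}$ over an interval of length $1/5$ is at most $2\sqrt{10}$. Hence $B_a\leq6$, and $\bar u\leq18F$.
\end{proof}

\begin{Rmk}
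The same proof applies to every smooth metric of nonpositive curvature which is conformal to $\sigma$. In that class the upper bound is attained by $\sigma$ itself.
\end{Rmk}

\subsection{Comparison with the thick-thin decomposition}
\begin{Thm}\label{Thmthick}
Every flat surface satisfies $\Xi(S)/(Cg)\leq F\leq C_g\,\Xi(S)$.
\end{Thm}
By Theorem \ref{Thmfactor} it suffices to estimate $\int_Xu\,dA$. Put $U:=\max_{X_>}u$. Let $D_Y$ be the integral of $u$ over the hyperbolic $1$-neighborhood of $Y$. These neighborhoods are disjoint by \eqref{width}.

\begin{Lem}\label{Lemthick}
The following quantities are at most $CD_Y$: the maximum of $u$ on $Y$, the flat length of each boundary circle of $Y$, the diameter of $Y$ in its flat path metric, and $\lambda(Y)$.
\end{Lem}
\begin{proof}
Fix an absolute radius $r\leq 1/2$ which is small compared with the injectivity radius. Cover $Y$ by the hyperbolic $r$-balls $B_i$ about the points of a maximal $r$-separated subset. The doubled balls have bounded overlap. So the mean value inequality for $|q|^{1/2}$ gives $\sum_i\sup_{B_i}u\leq CD_Y$. This proves the first two claims.

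The boundary circles have hyperbolic length $1/2$, so any two points of $Y\cap B_i$ are joined in $Y$ by a path of hyperbolic length at most $C$. A hyperbolically shortest path in $Y$ therefore spends length at most $C$ in each $B_i$. This bounds the flat diameter.

If $Y$ is a pair of pants, the bound for $\lambda(Y)$ follows. Suppose it is not. If $Y$ has at least two boundary circles, take a shortest flat arc which joins two different ones. The band sum of the two circles along this arc is simple and non-peripheral, and has flat length at most $CD_Y$. If $Y$ has at most one boundary circle, it has positive genus. The group $\pi_1(Y)$ is generated by loops of flat length at most $CD_Y$, and one of them is nonzero in $H_1(Y;\Z/2)$. Cutting it at self-intersections yields a non-separating simple closed curve of flat length at most $CD_Y$.
\end{proof}

\begin{Lem}\label{Lemcollar}
Write $q=\phi\,dz^2$ on $N_\alpha$. Then
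$$|\phi(x+iy)|^{1/2}\leq2\,l_\fl([\alpha])+CUe^{-\pi(m-|y|)}.$$
\end{Lem}
\begin{proof}
On $\partial N_\alpha$, and hence on $N_\alpha$, we have $|\phi|^{1/2}\leq U/2$. So the coefficients of $\phi=\sum a_ne^{2\pi inz}$ satisfy $|a_n|\leq U^2e^{-2\pi|n|m}$. It follows that
$$|\phi-a_0|\leq C_0U^2e^{-2\pi(m-|y|)}$$
with an absolute constant $C_0$. If $|a_0|\leq2C_0U^2e^{-2\pi m}$, we are done.

Otherwise $|\phi/a_0-1|\leq1/2$ on the circle $y=0$. This circle is then transverse to the measured foliation $|\operatorname{Re}\sqrt{\bar a_0q/|a_0|}\,|$, and has transverse measure at least $|a_0|^{1/2}/2$. Every freely homotopic curve has at least this transverse measure, and hence at least this flat length. So $|a_0|^{1/2}\leq2\,l_\fl([\alpha])$.
\end{proof}

\begin{Lem}\label{LemU}
$U\leq C_g\lambda$.
\end{Lem}
\begin{proof}
Let $u$ attain the value $U$ in the component $Y$. We first find a non-peripheral closed hyperbolic geodesic $\beta$ in the homotopy class of a curve in $Y$ with
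$$\epsilon_0\leq l_\sigma([\beta])\leq C_g,\qquad l_\fl([\beta])\leq C_g\lambda(Y).$$
If $Y$ is not a pair of pants, take the shortest simple one and use \eqref{rafi}. If it is, take a figure-eight geodesic. A simple closed curve $\beta'$ in minimal position meets $Y$ in $i(\beta',\partial Y)/2$ essential arcs of at most six types. So $i(\beta',\beta)\leq C\,i(\beta',\partial Y)$. By continuity this holds for all measured foliations in place of $\beta'$. Apply it to the horizontal and vertical foliations of $q$ to get
$$l_\fl([\beta])\leq i(\mathcal F_h,\beta)+i(\mathcal F_v,\beta)\leq C\lambda(Y).$$

On each collar $u\leq U/(2\rho)$, and $\log\rho$ is $1$-Lipschitz for $\sigma$. Hence $u\leq U\exp d_\sigma(\cdot,X_>)$ on all of $X$. Let $v$ be tangent to $\beta$ at a point of $Y$, and write $q=\phi\,dz^2$ in the strip of $v$. Then $\phi/U^2$ is locally bounded by absolute constants, and $u=U$ at a point within hyperbolic distance $C_g$ of $0$. By Montel's theorem and the identity theorem, the integral of $f_v$ over $[0,\epsilon_0]\times[-1/10,1/10]$ is at least $U/C_g$.

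The function $f_v$ has period $l_\sigma([\beta])$, and $f_v\leq C_gU$ for $|y|\leq11/10$. Divide the inequality of Proposition \ref{Propstrip} by $T$ and let $T\to\infty$. We obtain
$$U/C_g\leq C_ge^{-a}U+B_a\,l_\fl([\beta])/l_\sigma([\beta]).$$
Choose $a$ large in terms of $g$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thmthick}]
We have
$$\int_{N_\alpha}u\,dA=\int_{-m}^m\rho(y)\int_0^1|\phi|^{1/2}\,dx\,dy.$$
The inner integral is at least $l_\fl([\alpha])$. Combining this with \eqref{width}, Lemma \ref{Lemcollar} and $\rho\leq1/2$, we get
$$l_\fl([\alpha])\log\frac1{l_\sigma([\alpha])}\leq\int_{N_\alpha}u\,dA\leq4\,l_\fl([\alpha])\log\frac1{l_\sigma([\alpha])}+CU.$$
By Lemma \ref{Lemthick} it follows that $\Xi(S)\leq C\int_Xu\,dA$. By Lemma \ref{LemU} and $|\mathcal A|\leq3g-3$ it follows that $\int_Xu\,dA\leq C_g\Xi(S)$. Now apply Theorem \ref{Thmfactor}.
\end{proof}

\subsection{Comparison with the volume entropy}
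\begin{Thm}\label{Thmgap}
There is an absolute constant $\delta>0$ such that every flat surface satisfies $e(S)F\geq1+\delta K(S)$.
\end{Thm}
We prove separately that there is a uniform gap and that large cone angles force $hF$ to be large. For the gap we bound $hF-1$ from below by an energy of positive harmonic functions, in the spirit of Kaimanovich's entropy formula \cite{Kai}. Each unit of curvature then contributes a definite amount of energy.

In the unit disc, fix two opposite open arcs $I,J$ of the boundary, each of length $\pi/3$. Let $I_1,I_2$ be the closures of the second and fourth fifths of $I$, and put
$$\Omega_i:=\{o:\ 1/2\leq|o|\leq1,\ o/|o|\in I_i\}.$$
For a finite measure $\omega\neq0$ on the circle, with Poisson integral $H$, let $\mathcal D(\omega)$ be the integral of $|\nabla\log H|^2dA$ over the hyperbolic disc of radius $1/2$ about $0$.

\begin{Lem}\label{Lemenergy}
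There is an absolute constant $\delta_0>0$ with the following property. If $o_i\in\Omega_i$, and the measures $|\xi-o_1|^{-2}\omega_1$ and $|\xi-o_2|^{-2}\omega_2$ agree on $J$ up to a positive factor, then $\max_i\mathcal D(\omega_i)\geq\delta_0$.
\end{Lem}
\begin{proof}
We may assume that the $\omega_i$ are probability measures. On these, $\mathcal D$ is weakly continuous, and it vanishes only at Lebesgue measure. If the claim fails, there are sequences along which both measures tend to Lebesgue measure and the points tend to limits $o_i\in\Omega_i$. In the limit $|\xi-o_1|/|\xi-o_2|$ is constant on $J$. Then $o_1$ and $o_2$ are equal or are inverse with respect to the circle. This is impossible, as they lie on different radii.
\end{proof}

\begin{Prop}\label{Propgap}
There is an absolute constant $\delta_1>0$ such that $hF\geq1+\delta_1$.
\end{Prop}
\begin{proof}
Let $P(o,y,\xi)$ be the density of the hyperbolic visual measure of $y$ with respect to that of $o$. The function
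$$H_o(y):=\int P(o,y,\xi)\,d\nu_o(\xi)$$
is positive and harmonic in $y$, and $H_o(o)\leq C_S$. Take a singularity $p\neq o$ within distance $C_S$ of $y$. For $\xi\in\partial sh_o(p)$ the hyperbolic ray from $o$ to $\xi$ passes within $C_S$ of $y$, so $P(o,y,\xi)\geq C_S^{-1}e^{d_\sigma(o,y)}$. By \eqref{shadow},
\begin{equation}\label{Hlow}
\log H_o(y)\geq d_\sigma(o,y)-h\,d(o,y)-C_S.
\end{equation}

Put $E(o,y):=|\nabla\log H_o(y)|^2=-\Delta\log H_o(y)$, with derivatives taken in $y$ for the metric $\sigma$. In this proof all balls are hyperbolic. By Green's formula, $\log H_o(o)$ exceeds the mean of $\log H_o$ on $\partial B(o,R)$ by
$$\int_0^R\frac1{2\pi\sinh r}\int_{B(o,r)}E(o,y)\,dA(y)\,dr.$$
Average over $o\in X$. By \eqref{Hlow} the result is at most $(hF-1)R+o(R)$. Since $E$ is invariant under the diagonal action of $\Gamma$, we may let $y$ range over $X$ and $o$ over $B(y,r)$ instead. Therefore
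\begin{equation}\label{energy}
hF-1\geq\liminf_{r\to\infty}\frac1{2\pi|X|\sinh r}\int_X\int_{B(y,r)}E(o,y)\,dA(o)\,dA(y).
\end{equation}

Cut each polygon $P_p$ into $k_p-2$ ideal triangles. This gives $4g-4$ disjoint ideal triangles in $X$. Each contains the disc of radius $1/2$ about its center, since the inradius is $(\log3)/2$. It suffices to show that, for large $r$, each of these discs contributes at least $C^{-1}\sinh r$ to the double integral in \eqref{energy}.

Lift one of the triangles into some $P_p$, and use the disc model with the center of the triangle at $0$. Let $a_1,a_2,a_3$ be its vertices. The points
$$a_1,\ -a_3,\ a_2,\ -a_1,\ a_3,\ -a_2$$
form a regular hexagon in this cyclic order. The images of the three points $-a_i$ under $\theta_p$ cut a circle of length at least $3\pi$ into three intervals. After renumbering, the arc from $-a_3$ to $-a_1$ is mapped onto an interval of length at least $\pi$. The same is true for the arc from $a_3$ to $a_1$, because these are distinct vertices of $P_p$. So the opposite arcs $I=(a_1,-a_3)$ and $J=(-a_1,a_3)$ have images at distance at least $\pi$.

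Let $o\in\Omega_1\cup\Omega_2$ with $|o|<1$. If $|o|$ is close enough to $1$, then $[p,o]$ extends to a ray which ends in $I$. Hence $p\in[o,\xi]$ for all $\xi\in J$, and $\nu_o=e^{-h\,d(o,p)}\nu_p$ on $J$. Now $H_o$ is the Poisson integral of
$$\omega_o:=\frac{|\xi-o|^2}{1-|o|^2}\,\nu_o,$$
and on $J$ the measure $|\xi-o|^{-2}\omega_o$ is a multiple of $\nu_p$. By Lemma \ref{Lemenergy} there is an $i\in\{1,2\}$ such that $\mathcal D(\omega_o)\geq\delta_0$ for all $o\in\Omega_i$ close enough to the boundary. For large $r$, the set of these $o$ in $B(0,r-1/2)$ has area at least $C^{-1}\sinh r$. This gives the required contribution.
\end{proof}

\begin{Prop}\label{Propangles}
$\displaystyle hF\geq\frac1{80\pi^2(g-1)}\sum_{k_p\geq12}k_p\log k_p$.
\end{Prop}
\begin{proof}
For a singularity $p\in\tX$ let $G_p$ be the set of pairs $(\eta,\xi)$ for which $[\eta,p]\cup[p,\xi]$ is a geodesic. It has finite $L$-measure, because the corresponding hyperbolic geodesics pass within $C_S$ of $p$. It contains a nonempty open set of pairs for which both angles at $p$ exceed $\pi$. For such pairs the flat geodesic is unique, by the flat strip theorem. By ergodicity of $\mathfrak m$, almost every pair is joined by a unique flat geodesic, and this geodesic meets infinitely many singularities in both directions.

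Consider the $\Gamma$-orbits of triples $(\eta,\xi,p)$ with $(\eta,\xi)\in G_p$, with the finite measure $\hat L$ induced by $L$. Let $s^-$ and $s^+$ be the saddle connections of $[\eta,\xi]$ before and after $p$. Moving $p$ to the next singularity preserves $\hat L$. Hence
\begin{equation}\label{tele}
\int\log W(s^-)\,d\hat L=\int\log W(s^+)\,d\hat L.
\end{equation}

For $v\in T^1X$ and $N>0$, add up $\min\{l(s^+),N\}$ over those singularities of the flat geodesic of $v$ whose hyperbolic projections to the geodesic of $v$ lie in the time interval $[0,T]$. The sum is at most $F_{0,T}(v)+C_S+N$. Its $\mathfrak m$-integral is $T\int\min\{l(s^+),N\}\,d\hat L$. Letting $T\to\infty$ and then $N\to\infty$, we get $\int l(s^+)\,d\hat L\leq|\mathfrak m|F$.

Let $p^-$ and $p^+$ be the other endpoints of $s^-$ and $s^+$. By \eqref{shadow} and \eqref{tele},
\begin{equation}\label{logsum}
|\mathfrak m|\,hF\geq\sum_{p\in X}\int_{G_p}\log\frac{\nu_p(\partial sh_{p^-}(p))}{\nu_p(\partial sh_p(p^+))}\,dL.
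\end{equation}
The integrand is nonnegative, because the second shadow is contained in the first.

Fix $p$ with $k=k_p\geq12$. The vertices of $P_p$ cut $\partial\tX$ into half-open arcs $J_i$, $i\in\Z/k$. Let $J_i^*$ be the complement of $J_{i-1}\cup J_i\cup J_{i+1}$. The sets $J_i^*\times J_i$ are disjoint subsets of $G_p$. In a half-plane model with $\infty\in J_i^*$,
$$L(J_i^*\times J_i)=2\log\Bigl(1+\frac{|J_i|}{|J_{i-1}|}\Bigr)+2\log\Bigl(1+\frac{|J_i|}{|J_{i+1}|}\Bigr).$$
For two consecutive indices the same model can be used. So at least one of any two consecutive indices has $L(J_i^*\times J_i)\geq2\log2>1$.

Discard the three indices with the largest $\nu_p(J_i)$, and let $b$ be the sum of the remaining $\nu_p(J_i)$. The shadow $\partial sh_{p^-}(p)$ contains all but at most three of the arcs, so its measure is at least $b$. On $J_i^*\times J_i$ we have $\partial sh_p(p^+)\subset J_i$, so the integrand in \eqref{logsum} is at least $\log(b/\nu_p(J_i))$ there. Among the remaining indices there are $n\geq k/2-3\geq k/4$ with $L(J_i^*\times J_i)>1$. By convexity, $p$ contributes at least $n\log n\geq(k\log k)/10$ to \eqref{logsum}. Finally, $|\mathfrak m|=8\pi^2(g-1)$.
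\end{proof}

\begin{proof}[Proof of Theorem \ref{Thmgap}]
By Proposition \ref{Propangles}, $K(S)\leq\log12+20\pi^2hF$. By Proposition \ref{Propgap}, the right side is at most $C(hF-1)$.
\end{proof}

\begin{Thm}\label{Thmproper}
If $\sys_\sigma<\epsilon_0$, then $e(S)F\geq C_g^{-1}\log\log(1/\sys_\sigma)$.
\end{Thm}
\begin{proof}
Let $\alpha$ be a shortest hyperbolic geodesic, and put $w:=\log(1/\sys_\sigma)>2$. By Theorem \ref{Thmfactor} and Lemma \ref{Lemthick}, both $U$ and the flat diameters of the thick components are at most $C_gF$. By Theorem \ref{Thmthick}, $l_\fl([\alpha])\leq C_gF/w$.

Take a base point in $N_\alpha$ with $m-y=\log w$. By Lemma \ref{Lemcollar}, the horizontal circle $\gamma_1$ through it has flat length at most $C_gF/w$. By the same lemma, the vertical segment from it to $X_>$ has flat length at most $C_gF$. The fundamental group of the adjacent thick component is non-abelian, and it is generated by loops of flat length at most $C_gF$. So there is a loop $\gamma_2$ at the base point, of flat length at most $C_gF$, which does not commute with $\gamma_1$. The two loops generate a free group.

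We count as in \cite[Section 4]{D2}. The words $\gamma_1^{n_1}\gamma_2\cdots\gamma_1^{n_N}\gamma_2$ with $1\leq n_i\leq w$ give $\lfloor w\rfloor^N$ different elements, each of length at most $C_gNF$. Hence $h\geq\log\lfloor w\rfloor/(C_gF)$.
\end{proof}

\section{Frequencies along a typical flat geodesic}\label{secfreq}
We recall the measure of \cite[Section 5]{D1}. On pairs of boundary points put $d\tilde\nu(\eta,\xi):=d\nu_y(\eta)\,d\nu_y(\xi)$, where $y$ is any point of $[\eta,\xi]$. This geodesic is unique for almost every pair. By \eqref{conf}, every $x\in\tX$ satisfies
\begin{equation}\label{dens}
1\leq\frac{d\tilde\nu}{d(\nu_x\times\nu_x)}(\eta,\xi)\leq e^{2h\,d(x,[\eta,\xi])}.
\end{equation}
The measure $\tilde\mu=\tilde\nu\times dt$ descends to an ergodic measure $\mu$, of finite mass $Z$, on the space of geodesics of $S$. The frequency $\varLambda(c)$ is the number of passages through $c$ per unit time along a $\mu$-typical geodesic. It vanishes if $c_{ext}$ is infinite. Otherwise $c_{ext}$ joins two singularities, and the proof of \cite[Theorem 5.1]{D1} shows that
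\begin{equation}\label{freq}
\varLambda(c)=Z^{-1}\,W(c_{ext})\,W(c_{ext}^{-1})\,e^{-h\,l(c_{ext})}.
\end{equation}

\begin{Thm}\label{Thmfreq}
Put $D:=\diam(S)$. Every geodesic arc $c$ of positive length satisfies
$$\frac{e^{-6hD}}{CD}\,e^{-h\,l(c_{ext})}\leq\varLambda(c)\leq\frac C{\sys(S)}\,e^{-h\,l(c_{ext})}.$$
\end{Thm}

The function $y\mapsto\nu_y(\partial\tX)$ is continuous and $\Gamma$-invariant. Normalize the measures so that its maximum is $1$, and let $x$ be a point where the maximum is attained. The proof rests on the fact that $\nu_x$ is spread out at the scale $1/h$. Put $r:=50/h$. From now on all balls are flat.

\begin{Lem}\label{Lemeight}
Choose eight boundary points independently with law $\nu_x$. With probability at least $1/2$, two of them are distinct and every geodesic joining these two meets $\overline B(x,r)$.
\end{Lem}
\begin{proof}
Let $\operatorname{pr}$ be the radial projection from the exterior of $B(x,r)$, including $\partial\tX$, to the topological circle $\partial B(x,r)$. Let $y$ lie on this circle. If $d(\operatorname{pr}\xi,y)\leq0.9r$, then $b_\xi(y,x)\leq-0.1r$. Since $\nu_y(\partial\tX)\leq1$, \eqref{conf} shows that these $\xi$ have $\nu_x$-measure at most $e^{-5}$. There are $28$ pairs of points, and $28e^{-5}<1/2$. So with probability at least $1/2$ the eight projections are pairwise more than $0.9r$ apart.

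Assume this, and number the points $\xi_1,\dots,\xi_8$ in the cyclic order of their projections. Suppose that a geodesic from $\xi_1$ to $\xi_5$ avoids $\overline B(x,r)$. Its projection runs through one of the two arcs between $\operatorname{pr}\xi_1$ and $\operatorname{pr}\xi_5$. So the geodesic contains five points $y_1,\dots,y_5$, in this order, with
$$\sum_{i=1}^4d(\operatorname{pr}y_i,\operatorname{pr}y_{i+1})>3.5r.$$
By the CAT(0) inequality, each term is at most $r$ times the comparison angle $\overline\angle_x(y_i,y_{i+1})$. By Alexandrov's lemma \cite[I.2.16]{BH}, the sum of these angles is at most $\overline\angle_x(y_1,y_5)\leq\pi$. This is a contradiction.
\end{proof}

\begin{Lem}\label{LemW}
Every arc $c$ which ends at a singularity satisfies $C^{-1}e^{-2hD}\leq W(c)\leq1$.
\end{Lem}
\begin{proof}
The upper bound follows from the normalization. Let $p$ be the endpoint of $c$. The directions which continue $c$ contain a closed interval of length $\pi$. Two rays in the extreme directions of this interval form a geodesic line. It bounds two closed convex half-planes $H^+$ and $H^-$, where $H^+$ is on the side of the interval. The boundary arc of $H^+$ lies in the shadow which defines $W(c)$.

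Follow a ray in the middle direction for a distance $D+2r$. The point $y$ reached is at distance $D+2r$ from $H^-$. After applying a deck transformation to $x$, we may assume $d(x,y)\leq D$. Then $\overline B(x,r)$ is disjoint from $H^-$.

Two distinct boundary points of $H^-$ are joined by a geodesic in $H^-$. So by Lemma \ref{Lemeight}, with probability at least $1/2$ one of the eight points is a boundary point of $H^+$. Hence the shadow has $\nu_x$-measure at least $1/16$. As $d(x,p)\leq2D+2r$, the claim follows from \eqref{conf}.
\end{proof}

\begin{Lem}\label{LemZ}
$C^{-1}\sys(S)\leq Z\leq2De^{2hD}$.
\end{Lem}
\begin{proof}
The ball $\overline B(x,D)$ contains a fundamental domain. By \eqref{dens}, the geodesics which meet it have $\tilde\nu$-measure at most $e^{2hD}$. Each of them spends time at most $2D$ in the ball. This proves the upper bound.

By Lemma \ref{Lemeight} and \eqref{dens}, the geodesics which meet $\overline B(x,r)$ have $\tilde\nu$-measure at least $1/56$. Put $R:=\max\{2r,\sys(S)/2\}$. Each of these geodesics spends time at least $R$ in $B(x,R)$. This ball contains at most $|V|$ points of any orbit, where
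$$V:=\{\gamma\in\Gamma:\ d(x,\gamma x)<2R\}.$$
So $Z\geq R/(56|V|)$, and it remains to show that $|V|\leq CR/\sys(S)$. This is clear if $V$ lies in a cyclic group, because the $n$-th power of a nontrivial element moves every point by at least $|n|\sys(S)$.

Otherwise $R=2r=100/h$, and $V$ contains two non-commuting elements. We use product set growth, due to Safin \cite{Saf}, in the form of \cite[Theorem 1.1]{DS}: a finite subset $V$ of the free group of rank two which is not contained in a cyclic subgroup satisfies $|V^n|\geq(|V|/C)^{\lfloor(n+1)/2\rfloor}$ for all $n$. Surface groups are fully residually free. So there is a homomorphism from $\Gamma$ to this free group which is injective on $V\cup V^2$. Hence the inequality holds in $\Gamma$ with the same constant. This way of transferring growth estimates is taken from \cite{But}.

The elements of $V^n$ move $x$ by at most $2Rn$. Therefore $\log(|V|/C)\leq4Rh=400$, and $|V|\leq C\leq CR/\sys(S)$.
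\end{proof}

\begin{proof}[Proof of Theorem \ref{Thmfreq}]
Insert Lemma \ref{LemW} and Lemma \ref{LemZ} into \eqref{freq}.
\end{proof}

\section{Examples}\label{secex}
Since $\int_Eu^2\,dA$ is the flat area of a set $E\subset X$, we have
\begin{equation}\label{CS}
\int_Eu\,dA\leq\bigl(\operatorname{area}_\fl(E)\,\operatorname{area}_\sigma(E)\bigr)^{1/2}.
\end{equation}
All our examples are tiled by squares of some side length $t$, with the singularities at vertices. Suppose that the cone angles are at most $k\pi$. Saddle connections have holonomy in $t\Z^2$, and each vector occurs at most $k$ times among those which issue from a given singularity. The entropy is at most $a$ if $\sum e^{-a\,l(s)}<1$ for the saddle connections $s$ issuing from each singularity. Hence
\begin{equation}\label{origami}
h\leq(\log k+C)/t.
\end{equation}

\subsection{Large cone angles}
Let $k\geq3$. Take a closed oriented quotient of the regular tiling with $2k$ quadrilaterals at each vertex, and make each tile a unit square. After passing to a double cover, this is a flat surface all of whose cone angles are $k\pi$. If there are $N$ squares, then $|X|=2\pi N(k-2)/k\geq N$. By \eqref{CS}, $F\leq\bar u\leq1$. So \eqref{origami} gives
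$$e(S)F\leq K(S)+C.$$
Thus Theorem \ref{Thmgap} has the right order for every $k$.

\subsection{A long cylinder}
Let $1/t$ be a large even integer and let $M\geq2$ be an integer. In the unit square torus cut two horizontal slits of length $t$, one at height $1/2$ above the other. Join them by a flat cylinder of circumference $2t$ and height $M$. The result has genus $2$ and four cone points of angle $3\pi$.

The saddle connections along the slits have length $t$, and all others have length at least $1/2$. A geodesic run of short saddle connections is determined by its first member and its length. So for $a\geq1$, the sum of $e^{-a\,l}$ over all runs, including the empty ones, is at most $C/t$. The sum over all long saddle connections is at most $Ct^{-2}e^{-a/4}$. The product of the two sums is less than $1$ for $a=C\log(1/t)$. Hence $h\leq C\log(1/t)$.

At a point of the cylinder at distance $y\geq1$ from its ends, the Schwarz-Pick lemma gives $1/u\leq2/y$. Since $u\,dA$ is $1/u$ times the flat area, these points contribute at most $8t\log M$ to $\int u\,dA$. By \eqref{CS}, the rest contributes at most $C$. Moreover, $\sys_\sigma\leq2\pi t/M$. For $M=\lceil e^{1/t}\rceil$ we obtain
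$$e(S)F\leq C\log(1/t)\leq C\log\log(1/\sys_\sigma),\qquad\sys_\sigma\to0\ \text{ as }t\to0.$$
Unramified covers have the same $e(S)$ and $F$. So Theorem \ref{Thmproper} has the right order in every genus.

Now fix $t$ and let $M\to\infty$. The hyperbolic structure on the complement of the core curve converges, so $\lambda$ stays bounded. The core curve has flat length $2t$ and its hyperbolic length tends to $0$. By Theorem \ref{Thmthick}, $F/\lambda\to\infty$.

\subsection{A small subsurface}
Fix a square-tiled surface of genus $g-1$ which has a horizontal edge with two distinct regular endpoints. Scale the squares to side $t$, where $1/t$ is a large integer, and slit the surface along this edge. Join it to a horizontal slit of length $t$ in the unit square torus by a cylinder of circumference $2t$ and height $t$, without twisting. Call the result $S_t$, and let $t\to0$.

We first estimate $F$. Outside a fixed small disc about the slit, the Schwarz-Pick lemma bounds $\sigma$ in the limit by the hyperbolic metric of the punctured torus, which has area $2\pi$. Apply \eqref{CS} to this region and to its complement, and then shrink the disc. This gives $\limsup\int u\,dA\leq\sqrt{2\pi}$, so $F\leq1/g$ for small $t$.

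The curve around the slit is hyperbolically short. The horizontal and vertical curves of the large torus have hyperbolic length at most $2\pi$, so by the collar lemma no curve of $\mathcal A$ crosses them. Hence the large torus gives a thick component $Y$. Its non-peripheral simple curves have flat length at least $1/2$. Thus $F\leq2\lambda/g$, and the factor $1/g$ in Theorem \ref{Thmthick} cannot be improved.

We turn to the frequencies. For small $t$ we have $1/2\leq\diam(S_t)\leq1$ and $t\leq\sys(S_t)\leq2t$. The small part contains two non-commuting loops of length at most $C_gt$. Together with \eqref{origami} this gives $C_g^{-1}/t\leq h\leq C_g/t$.

A typical geodesic is a concatenation of saddle connections \cite[Proposition 4.1]{D1}, so $\sum_sl(s)\varLambda(s)=1$. On the other hand, counting holonomy vectors gives $\sum_sl(s)e^{-h\,l(s)}\leq C_gt$. Hence some saddle connection $s$ satisfies
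$$\varLambda(s)\geq\frac{e^{-h\,l(s)}}{C_g\sys(S_t)}.$$
So the upper bound in Theorem \ref{Thmfreq} is attained up to a constant.

Finally, let $c$ be a vertical saddle connection which crosses the cylinder and ends at a tip of the slit in the large torus. The cone angle there is $3\pi$. Every continuation of $c$ enters the large torus at an angle of at least $\pi/2$ to the slit. So every saddle connection $s$ which continues $c$ has length at least $1/2$. By the upper bound in Theorem \ref{Thmfreq}, for small $t$,
$$\varLambda(c)=\sum_s\varLambda(cs)\leq C_g\,t^{-3}e^{-h/3}\,e^{-h\,l(c)}\leq e^{-h\diam(S_t)/4}\,e^{-h\,l(c)}.$$
So the exponential factor in the lower bound of Theorem \ref{Thmfreq} is necessary. In particular, the constant $C(S)$ of \cite[Theorem 5.1]{D1} cannot be bounded in terms of the genus, even for surfaces of area $1$.

\end{document}
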